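\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage[font=small]{caption}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title{The number of edges in locally plane topological graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A drawing of a graph is $k$-locally plane if none of its paths with at most $k$ edges crosses itself.
Pach, Pinchasi, Tardos and T\'oth proved that straight-line $3$-locally plane drawings have $O(n\log n)$ edges, but for arbitrary curves they obtained only $O(n^{3/2})$.
We show that no near-linear bound holds for curves: there are $3$-locally plane drawings with $\Omega(n^{4/3})$ edges.
We also prove that $4$-locally plane drawings have at most $n^{1+o(1)}$ edges, and that $6$-locally plane drawings have $O(n\log n)$ edges.
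Thus, being $k$-locally plane forces a near-linear number of edges if and only if $k\ge4$.
\end{abstract}

\section{Introduction}

This paper is about how many edges a graph can have if it is drawn in the plane so that its short paths do not cross themselves.
A topological graph is \emph{$k$-locally plane} if it has no self-crossing path of length at most $k$.
Let $f_k(n)$ be the largest number of edges of such a graph on $n$ vertices.
A straight-line drawing of $K_n$ is $2$-locally plane, so the question starts at $k=3$.

The problem goes back to Pach, Pinchasi, Tardos and T\'oth \cite{PPTT}.
They showed that for $k=3$ the answer is $\Theta(n\log n)$ if the edges are segments, or more generally, if they are $x$-monotone curves and the drawing is \emph{simple}, i.e., any two edges meet at most once.
For arbitrary curves they proved $f_3(n)=O(n^{3/2})$.
This left open whether $f_3(n)$ is near-linear, and as far as we know, neither $\Omega(n\log n)$ nor $O(n^{3/2})$ has been improved since; see \cite{KSTZ} for a recent account.
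Our first result answers this question in the negative.

\begin{thm}\label{thm:three}
The incidence graph of any finite set of points and lines in the plane has a $3$-locally plane drawing.
Consequently, $f_3(n)=\Omega(n^{4/3})$.
\end{thm}

The main idea comes from Keszegh and P\'alv\"olgyi \cite{KP}, who constructed two families of disjoint curves with $\Omega(n^{4/3})$ tangencies.
They turn the lines of an arrangement into curves, and avoid each unwanted crossing by a detour around the end of another curve.
The slopes decide which curve makes the detour, and a half-plane invariant keeps the detours from doing harm.
They also observe that their curves give a drawing of the incidence graph in which each edge has two parts, and no path of five edge-parts crosses itself.
Paths of three whole edges, however, may cross themselves there.
We apply the detours to auxiliary curves that reserve room for the edges not yet drawn, and in this way we get the half-plane condition at both ends of every edge.

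\smallskip
For longer paths, Tardos \cite{T} constructed straight-line $k$-locally plane graphs with $\Omega(n\log^{(\lfloor k/2\rfloor)}n)$ edges, where $\log^{(j)}$ is the $j$ times iterated logarithm.
Keszegh, Suk, Tardos and Zeng \cite{KSTZ} proved that \emph{simple} $4$-locally plane drawings have $O(n\log^2n)$ edges.
Without simplicity, a theorem of Kostochka and Pyber \cite{KoPy} on small subdivisions of $K_5$ gives $f_k(n)\le n^{1+O(1/k)}$ for large $n$, but we know of no earlier near-linear bound for any fixed $k$.
We prove that one more edge already destroys the phenomenon of Theorem \ref{thm:three}, no matter how often two edges are allowed to cross.

\begin{thm}\label{thm:four}
For every $\alpha>0$ we have $f_4(n)=O(n^{1+\alpha})$.
\end{thm}

As $f_k(n)$ is non-increasing in $k$, Theorems \ref{thm:three} and \ref{thm:four} together show that $f_k(n)=n^{1+o(1)}$ holds exactly when $k\ge4$.
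From $k=6$ on, a much shorter argument gives a better bound.

\begin{thm}\label{thm:six}
We have $f_6(n)=O(n\log n)$.
\end{thm}

Table \ref{table:sum} lists the old and the new bounds.

\begin{table}[h]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Drawing} & $k$ & \textbf{Lower bound} & \textbf{Upper bound}\\ \hline
straight-line & $3$ & $\Omega(n\log n)$ \cite{PPTT} & $O(n\log n)$ \cite{PPTT}\\ \hline
simple & $4$ & $\Omega(n\log\log n)$ \cite{T} & $O(n\log^2n)$ \cite{KSTZ}\\ \hline
general & $3$ & $\Omega(n^{4/3})$, Thm.~\ref{thm:three} & $O(n^{3/2})$ \cite{PPTT}\\ \hline
general & $4,5$ & $\Omega(n\log\log n)$ \cite{T} & $n^{1+o(1)}$, Thm.~\ref{thm:four}\\ \hline
general & $\ge6$ & $\Omega(n\log^{(\lfloor k/2\rfloor)}n)$ \cite{T} & $O(n\log n)$, Thm.~\ref{thm:six}\\ \hline
\end{tabular}
\caption{The number of edges of $k$-locally plane graphs on $n$ vertices.}
\label{table:sum}
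\end{table}

\subsection{Technical definitions}

A \emph{topological graph} is a graph without loops and multiple edges, whose vertices are distinct points of the plane and whose edges are Jordan arcs containing no vertex in their interior.
Two edges have finitely many common interior points, and they cross properly at each of them.
We may assume that the edges are polygonal and that no three of them cross at one point.
Logarithms have base $2$.

In a $k$-locally plane graph, two edges that lie on a common \emph{walk} of length at most $k$ do not cross.
Indeed, together with a shortest path between them they form a path of length at most $k$.

For the upper bounds, we put a drawing with $n$ vertices and $m$ edges into the following position.
Rotate it so that no two vertices lie on a vertical line.
By a homeomorphism of the plane supported in thin vertical strips, pull every vertex far down.
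Now each edge has a point that is higher than all vertices.
After a perturbation and a monotone change of the $y$-coordinate, all vertices lie below the $x$-axis, and the topmost points of the edges have $y$-coordinates $1,\ldots,m$.
We call these numbers the \emph{heights} of the edges.

A \emph{time} is a positive number of the form $i\pm\frac13$ with $i$ an integer, and $\ell_t$ is the horizontal line $y=t$.
We may assume that these lines contain no crossing and no bend of an edge.
An edge is \emph{low} at time $t$ if its height is less than $t$.
If an edge at a vertex $v$ is not low, then its part from $v$ to its first point on $\ell_t$ is a \emph{ray} of $v$ at time $t$.

Finally, halve $\{1,\ldots,2^{\lceil\log m\rceil}\}$ repeatedly, and call all sets of size at least two that arise, including the original one, \emph{dyadic intervals}.
Each height is in at most $2\log n$ of them.
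Any two heights $a<b$ are \emph{split} by exactly one dyadic interval, meaning that $a$ is in its lower half and $b$ is in its upper half.

\section{Upper bound for paths of length six}

\begin{lem}\label{lem:cut}
In a $6$-locally plane graph, let $A$ be a set of vertices all of whose edges are low at time $t$, and let $B$ be a set of vertices that have a ray at time $t$.
Then there are at most $2|A|+|B|$ edges between $A$ and $B$.
\end{lem}

\begin{proof}
Fix a ray for each vertex of $B$, and order $B$ according to the ends of these rays on $\ell_t$.
For each $a\in A$, delete the edges to its first and to its last neighbor in $B$.
It is enough to show that each $b\in B$ keeps at most one edge to $A$.

Suppose that $ab$ and $a'b$ both remain.
Then $a$ has neighbors $b_-<b<b_+$, and $a'$ has neighbors $b'_-<b<b'_+$.
Consider these six edges and the rays of $b,b_\pm,b'_\pm$.
Each of them is contained in a walk of length at most three starting at $b$, so no two of them cross.
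Let $z$ be the end of the ray of $b$.
Let $Z_-$ consist of the part of $\ell_t$ to the left of $z$ and the rays of $b_-$ and $b'_-$, and define $Z_+$ similarly on the right.
Each of $a,a',z$ is joined to each of $b,Z_-,Z_+$, which gives a $K_{3,3}$ minor in a plane graph, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:six}]
For a non-isolated vertex $v$, let $\tau(v)$ be the largest height of an edge at $v$.
The edges $uv$ with $\tau(u)=\tau(v)$ form a matching.
Assign every other edge $uv$ to the dyadic interval that splits $\tau(u)$ and $\tau(v)$.
Lemma \ref{lem:cut}, applied at a time between the two halves of a dyadic interval $I$, shows that at most $2|\tau^{-1}(I)|$ edges are assigned to $I$.
Hence there are at most $n/2+4n\log n$ edges.
\end{proof}

\section{Lower bound for paths of length three}

We denote by $pl$ the edge of the incidence graph that joins a point $p$ to a line $l$ through $p$.

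\begin{lem}\label{lem:draw}
The incidence graph of a finite set of points and non-vertical lines can be drawn so that two edges $pl$ and $p'l'$ cross only if $p$ is strictly below $l'$ and $p'$ is strictly below $l$.
\end{lem}

\begin{proof}
We may add all intersection points of the lines to the point set, and discard the points that are on no line.
After a slight rotation, the points have distinct $x$-coordinates; denote them by $p_1,\ldots,p_N$ from left to right.
Choose numbers $x_0<\cdots<x_N$ such that the $x$-coordinate of $p_i$ is between $x_{i-1}$ and $x_i$.

The drawing is built in a separate plane, in stages.
At stage $i$ it consists of a vertex for each line, the vertices $p_1,\ldots,p_i$, and all edges among them.
It lies below the line $y=i$, which we call the \emph{horizon}.
In addition, every line $l$ has a \emph{guide}: a polygonal arc from the vertex $l$ to the horizon, which otherwise stays below the horizon, contains no other vertex, and is in general position with respect to the edges.
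We maintain the following.
\begin{itemize}
\item[(a)] The guides are pairwise disjoint. The left-to-right order of their ends is the bottom-to-top order of the lines at $x=x_i$.
\item[(b)] If an edge $pl$ crosses the guide of $l'$, then $l'$ passes strictly above $p$, and $l'$ is strictly below $l$ at $x=x_i$.
\item[(c)] The edges drawn so far satisfy the condition of the lemma.
\end{itemize}
Note that in (b) the lines $l$ and $l'$ cross between $p$ and $x=x_i$, so $l'$ stays strictly below $l$ for all $x\ge x_i$.
At stage $0$, the guides are vertical segments placed in the order required by (a).

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[dashed] (-1.4,2.5)--(5.6,2.5) node[right]{\small old horizon};
\draw[dashed] (-1.4,4.6)--(5.6,4.6) node[right]{\small new horizon};
\foreach \x in {0,2.4,4.8}{
  \draw[gray] (\x,0)--(\x-0.25,-1.1);
  \draw[gray] (\x,0)--(\x+0.25,-1.1);}
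\draw[very thick] (0,0)--(0,2.5)--(2.4,3.7);
\draw[very thick] (2.4,0)--(2.4,3.7);
\draw[very thick] (4.8,0)--(4.8,2.5)--(2.4,3.7);
\draw[red,thick] (0,0)--(-0.2,0.3)--(-0.2,4.6);
\draw[blue,thick] (2.4,0)--(2.0,0.5)--(2.0,2.9)--(0.4,2.1)--(0.4,-0.4)--(-0.4,-0.4)--(-0.4,4.6);
\draw[green!55!black,thick] (4.8,0)--(4.2,0.7)--(4.2,2.0)--(3.0,2.6)--(3.0,-0.6)--(1.8,-0.6)--(1.8,2.55)--(0.6,1.95)--(0.6,-0.6)--(-0.6,-0.6)--(-0.6,4.6);
\fill (0,0) circle (2pt); \node at (0.22,0.2) {\small $l_1$};
\fill (2.4,0) circle (2pt); \node at (2.65,0.2) {\small $l_2$};
\fill (4.8,0) circle (2pt); \node at (5.05,0.2) {\small $l_3$};
\fill (2.4,3.7) circle (2pt) node[above]{\small $p_i$};
\end{tikzpicture}
\caption{The old guides become the new edges (thick), and the new guides (colored) make detours around them. Earlier edges at $l_1,l_2,l_3$ are gray.}
\label{fig:guides}
\end{figure}

To get from stage $i-1$ to stage $i$, let $l_1,\ldots,l_r$ be the lines through $p_i$, in decreasing order of slope.
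They are consecutive at $x=x_{i-1}$, in this order from bottom to top, and the only change by $x=x_i$ is that their order is reversed.
Place the vertex $p_i$ between the old and the new horizon, above the midpoint of the ends of the guides of $l_1$ and $l_r$.
Extend the guide of each $l_a$ by a segment to $p_i$, and let the resulting arc be the edge $e_a=p_il_a$.
These edges form a star $T$ without crossings.
The guides of all other lines are extended vertically to the new horizon.

The new guide of $l_a$ follows $T$ at distance $a\eta$, where $\eta>0$ is very small (see Figure \ref{fig:guides}).
It leaves the vertex $l_a$ immediately to the left of $e_a$ and goes up along the left side of $e_a$.
If $a>1$, then near $p_i$ it turns back, goes down along the right side of $e_{a-1}$, around the vertex $l_{a-1}$, and up along the left side of $e_{a-1}$.
It continues in the same way around $e_{a-2},\ldots,e_1$.
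When it reaches the old horizon on the left side of $e_1$, it goes vertically up to the new horizon.

The new guides are nested around $T$, so they are disjoint from each other and from the remaining guides, and they end in the order $l_r,\ldots,l_1$.
This proves (a).

No guide crosses a new edge, and (b) remains true for the guides that were only extended.
Suppose that an old edge $pl$ crosses the new guide of $l_a$.
Then either $l=l_b$ for some $b<a$, or $pl$ crosses the old guide of $l_b$ for some $b\le a$.
For $b<a$, the line $l_a$ is strictly above $l_b$ to the left of $p_i$, and strictly below it to the right of $p_i$.
In the first case this is what (b) asks for.
In the second case $l_b$ passes strictly above $p$ and is strictly below $l$ at $x=x_i$, so the same holds for $l_a$.
This proves (b).

Finally, if an old edge $pl$ crosses $e_a$, then it crosses the old guide of $l_a$.
Hence $p$ is strictly below $l_a$, and $l_a$ is strictly below $l$ for all $x\ge x_{i-1}$.
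In particular, $p_i$ is strictly below $l$.
This proves (c), and stage $N$ gives the required drawing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Choose the coordinates so that no line is vertical, and take the drawing of Lemma \ref{lem:draw}.
If $pl$ and $p'l'$ lie on a path of length at most three, then they share a vertex or are joined by an edge.
In either case $p\in l'$ or $p'\in l$, so they do not cross.

For the count, use the standard extremal example for the Szemer\'edi--Trotter theorem \cite{SzT}: the points of $\{1,\ldots,s\}\times\{1,\ldots,2s^2\}$, and the lines $y=ax+b$ with integers $1\le a\le s$ and $1\le b\le s^2$.
Its incidence graph has $3s^3$ vertices and $s^4$ edges.
\end{proof}

\section{Upper bound for paths of length four}

The edges at a vertex, together with a line $\ell_t$, cut the lower half-plane into regions.
In a dense $4$-locally plane graph, we can move from a vertex to a random nearby one so that the lower edges of the new vertex are almost surely in a different region from any given connected set that these edges avoid.
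Repeating this, two independent random walks end at vertices whose lowest edges are almost surely disjoint.
On the other hand, the walks spread over a large part of the graph, and this will contradict the following separator theorem.
Recall that a \emph{string graph} is the intersection graph of curves in the plane, or equivalently, of connected unions of finitely many segments.

\begin{thm}[Matou\v sek \cite{M}]\label{thm:sep}
Every string graph with $e\ge2$ edges has a set of $O(\sqrt e\log e)$ vertices after whose removal each component contains at most two thirds of the vertices.
\end{thm}

Throughout this section, $0<\alpha<1$ is fixed, $n$ is sufficiently large, and $G$ is a bipartite $4$-locally plane graph with $n$ vertices and $m\ge n^{1+\alpha}$ edges.
Since every graph has a bipartite subgraph with half of its edges, it is enough to reach a contradiction.
Put
\[
K=\lfloor n^{\alpha/10}\rfloor,\qquad \varepsilon=\alpha/100 .
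\]

Let $\Sigma$ be a set of edges at a vertex $v$.
\emph{Trim} each of them by removing a tiny piece that contains its endpoint other than $v$.
The \emph{faces of $\Sigma$ at time $t$} are the components into which the trimmed edges cut the open half-plane below $\ell_t$.
Every vertex other than $v$ lies in a face, and a face at time $t$ is contained in a face at every later time.
We will repeatedly use the following fact.
\begin{itemize}
\item[(F)] If a connected subgraph does not contain $v$, and its edges are low at time $t$ and cross no edge of $\Sigma$, then it lies in one face of $\Sigma$ at time $t$.
\end{itemize}

A \emph{row} is a set $R$ of $K^4$ edges with a common endpoint, called its \emph{center}.
The other endpoints are its \emph{leaves}.
If $a$ and $b$ are the smallest and the largest height in $R$, then $b-a$ is the \emph{length} of $R$, and we write $s(R)=a-\frac13$ and $f(R)=b+\frac13$.

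\begin{lem}\label{lem:rows}
There is a family of at least $n$ edge-disjoint rows, with centers in the same class of $G$, such that rows with a common leaf have disjoint intervals $[s(R),f(R)]$, and one of the following holds.
\begin{itemize}
\item[\rm(A)] Every row $R$ has $K^2$ leaves in pairwise different faces of $R$ at time $s(R)$.
\item[\rm(B)] Every row $R$ has $K^2$ leaves in the same face of $R$ at time $s(R)$.
\end{itemize}
\end{lem}

\begin{proof}
As long as the remaining edges contain a row, select a shortest one, say with extreme heights $a,b$ and length $\lambda=b-a$.
Then delete every remaining edge that is incident to one of its leaves and has height in $[a-2\lambda,b+2\lambda]$.
By minimality, a vertex has fewer than $K^4$ remaining edges with heights among any $\lambda$ consecutive integers, so we delete at most $6K^8$ edges.
At most $K^4n$ edges are left at the end, so we select at least $(m-K^4n)/(6K^8)$ rows.

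Suppose that a later row shares a leaf with the row above and has length less than $2\lambda$.
Its edge at that leaf has height outside $[a-2\lambda,b+2\lambda]$, so all its heights are smaller than $a$ or all are larger than $b$.
Thus rows with a common leaf and the same value of $\lfloor\log\lambda\rfloor$ have disjoint intervals.
By the pigeonhole principle, each row has the property in (A) or the one in (B).
Keep the largest subfamily in which $\lfloor\log\lambda\rfloor$, the class of the center, and this alternative are all the same.
It has $\Omega(m/(K^8\log n))$ members, which is more than $n$.
\end{proof}

Fix such a family, and let $\rho\ge n$ be its size.
From now on, a row means a member of this family, and its leaves mean only the $K^2$ leaves given by (A) or (B).

For each vertex $v$, list the rows that have $v$ as a leaf in the order of their intervals.
Cut this list into consecutive pieces of $K^2$ rows, called \emph{columns}, and cut each column into consecutive \emph{blocks} of $K$ rows; in both cases the last piece may be shorter.
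In geometric statements, a column stands for its vertex $v$.
Let $H$ be the bipartite graph on the columns and the rows in which $cR$ is an edge if $R$ occurs in $c$ and is not the last row of its block.
This edge corresponds to the edge of $G$ between $c$ and the center of $R$.
Its \emph{span} is the interval $[s(R),f(R^*)]$, where $R^*$ is the last row of the block of $c$ containing $R$.

There are at most $\rho+n\le2\rho$ columns, each with at most $K$ blocks.
So $H$ has at most $3\rho\le n^2$ vertices and at least $\rho(K^2-2K)$ edges, and therefore $|E(H)|\ge K^2|V(H)|/4$.

The next claim is the topological core of the proof.
By the \emph{star} of a block of $c$ we mean the set of edges of $G$ that join $c$ to the centers of the rows of the block.

\begin{claim}\label{claim:triple}
Assume {\rm(B)}, and let $c_1,c_2,c_3$ be three neighbors of a row $R$ in $H$.
Then for some $a$, the two columns other than $c_a$ lie in different faces, at time $s(R)$, of the star of the block of $c_a$ that contains $R$.
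\end{claim}

\begin{proof}
Let $y$ be the center of $R$, and write $s=s(R)$ and $f=f(R)$.
As $R$ is not last in the block of $c_a$, the star of this block has an edge of height larger than $f$.
Let $P_a$ be the arc formed by the edge $yc_a$ and the ray of $c_a$ at time $f$ along that edge.
Since $G$ is $4$-locally plane, $P_1,P_2,P_3$ meet only at $y$.

Consider the components of $P_1\cup P_2\cup P_3$ in the closed half-plane below $\ell_s$, and call them \emph{pieces}.
Every edge $yc_a$ crosses $\ell_s$.
So one piece is a tripod around $y$ with its three ends on $\ell_s$, and each other piece is a subarc of a single $P_a$ with both ends on $\ell_s$.
Let $\beta_a$ be the arc that contains $c_a$.
By (B), the tripod does not separate any two of $c_1,c_2,c_3$ in the half-plane.
It is enough to find an $a$ and an arc contained in $P_a$ that separates the two leaves other than $c_a$, because such an arc is not affected by trimming the star at $c_a$.

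The pieces cut the half-plane into regions.
Joining each piece to the regions that it bounds gives a tree, in which the arcs have degree two.
Consider the node that lies on all three paths between $\beta_1,\beta_2,\beta_3$.
It is not the tripod.
If it is an arc, then it is some $\beta_a$, which separates the other two leaves, and we are done.

Otherwise it is a region $F$.
Let $\beta'_a$ be the neighbor of $F$ on the path to $\beta_a$.
If $\beta'_a\not\subset P_a$ for some $a$, then $\beta'_a$ separates $c_a$ from both other leaves.
Hence it is an arc contained in some $P_b$ with $b\ne a$, and it separates the two leaves other than $c_b$, as required.
In the remaining case $\beta'_a\subset P_a$ for every $a$, so a point $z\in F$ can be joined inside $F$ to the interiors of all three arcs $P_a$.
These interiors are also joined to $y$ and to $\ell_f$.
This gives a $K_{3,3}$ minor in a plane graph, which is impossible.
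\end{proof}

Let $v$ be a vertex in the class of the leaves.
Its \emph{body} at time $t$ is the union of $v$ and the paths starting at $v$ whose edges are low at time $t$, where we take paths of length at most two in case (A), and of length one in case (B).
Two such vertices are \emph{apart} at time $t$ if, in case (A), their bodies are disjoint, and in case (B), they are distinct and no edge of one body crosses an edge of the other.
In both cases, vertices with disjoint bodies are apart, and vertices that are apart at some time are apart at all smaller times.

\begin{lem}\label{lem:moves}
Some of the paths $cRc'$ of $H$ can be declared to be \emph{moves} from $c$ through $R$ to $c'$, so that the following hold.
\begin{itemize}
\item[\rm(i)] Among any three neighbors of a row $R$, one has a move through $R$ to another.
\item[\rm(ii)] Any two neighbors of a row $R$ are apart at time $s(R)$.
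\item[\rm(iii)] For each block of a column $c$ and each column $x$, all but at most $K^2\log K$ of the moves $cRc'$ with $R$ in this block are \emph{safe} for $x$, in the following sense: if $c$ and $x$ are apart at the upper end of the span of $cR$, then the bodies of $c'$ and $x$ are disjoint at time $s(R)$.
\end{itemize}
\end{lem}

\begin{proof}
In case (A), let every path $cRc'$ be a move, so (i) is trivial.
At time $s(R)$, the body of a leaf $c'$ of $R$ does not contain the center of $R$, since $G$ is bipartite and the edge from $c'$ to the center is not low.
It crosses no edge of $R$, since $G$ is $4$-locally plane.
By (F), it lies in the face of $R$ that contains $c'$.
These faces are different for different leaves, which gives (ii).
At the upper end of the span of $cR$, the body of $c$ contains all edges of $R$.
If $x$ is apart from $c$ at that time, then by (F) the body of $x$ at time $s(R)$ lies in one face of $R$, and this face contains at most one leaf.
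So at most one move from $c$ through each row is unsafe, which gives (iii).

In case (B), statement (ii) holds because $G$ is $4$-locally plane.
To define the moves, fix a block $R_1,\ldots,R_r$ of a column $c$, and let $\Sigma$ be its star.
Write $L_j$ for the set of leaves of $R_j$ other than $c$.
By (F), applied to the edges from the center of $R_j$ to $L_j$, the set $L_j$ lies in one face of $\Sigma$ at time $f(R_j)$, and so at all later times.
Define the \emph{weight} of a face of $\Sigma$ at time $s(R_j)$ as the number of indices $i<j$ for which it contains $L_i$.
For $j<r$, among the faces at time $s(R_j)$ that meet $L_j$, choose one of largest weight.
Let a path $cR_jc'$ of $H$ be a move if $c'$ is not in the chosen face.
Two vertices in different faces cannot both be in the chosen one, so (i) follows from Claim \ref{claim:triple}.

For (iii), we may assume that $c$ and $x$ are apart at time $f(R_r)$.
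Then the body of $x$ neither contains $c$ nor crosses $\Sigma$.
The same is true for the body of any $c'\in L_j$, as $G$ is $4$-locally plane.
By (F), a move $cR_jc'$ can be unsafe only if $c'$ and $x$ are in the same face of $\Sigma$ at time $s(R_j)$.
Suppose that this happens, and that this face has weight $w$.
At time $s(R_{j+1})$, the face of $x$ contains this face, the chosen face, and $L_j$, so its weight is at least $2w+1$.
The weight of the face of $x$ never decreases and is less than $K$.
Hence unsafe moves go through at most $\log K$ rows of the block, and each row has $K^2$ leaves.
\end{proof}

We have no more need for the drawing until the very end.
As in the regularization of Erd\H os and Simonovits \cite{ES}, let $H'$ be a subgraph of $H$ that maximizes $|E(H')|/|V(H')|^{1+\varepsilon}$.
Say that it has $N$ vertices and $dN$ edges.
Then $n^2\ge N\ge d\ge K^2n^{-2\varepsilon}/4$, and
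\begin{equation}\label{eq:sparse}
\text{every } U\subset V(H') \text{ spans at most } d\,|U|\,(|U|/N)^{\varepsilon} \text{ edges of } H'.
\end{equation}
Put
\[
b=\Big\lfloor\frac{d}{30\log^2n}\Big\rfloor,\qquad M=(\log n)^{5/\varepsilon},
\]
and let $L$ be the largest integer with $4^L\le N/M$.
Note that $b\ge K^{7/4}$ and $1\le L\le\log n$.

\begin{lem}\label{lem:walk}
There are a time $t_0$, a row $R_0$, and a random walk in $H'$ consisting of $L$ moves, with the following properties.
\begin{itemize}
\item[\rm(a)] It starts at a column chosen uniformly from at least $b$ neighbors of $R_0$.
\item[\rm(b)] Given its past, each of its $2L$ edges is chosen uniformly from $b$ possibilities.
\item[\rm(c)] If the span of a move $cRc'$ means the span of $cR$, then the span of each move lies entirely below that of the previous move, and all spans lie in $(t_0,s(R_0))$.
\item[\rm(d)] Its last column has at least $b$ edges in $H'$ that are low at time $t_0$.
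\end{itemize}
\end{lem}

\begin{proof}
For a column $c$ of degree larger than $b$ in $H'$, let $\tau(c)$ be the height of its $b$-th lowest edge in $H'$.
For a row $R$, let $\tau(R)$ be the smallest height in $R$.Every edge $cR$ of $H'$ that is not among the $b$ lowest at $c$ has $\tau(c)<\tau(R)$, since the rows at $c$ have disjoint intervals.
There are at least $dN/2$ such edges.
Assign each of them to the dyadic interval that splits $\tau(c)$ and $\tau(R)$.
Each value of $\tau$ is in at most $2\log n$ dyadic intervals.
Hence, for some dyadic interval, the edges assigned to it form a nonempty set $E_0$ with $N_0$ endpoints and $|E_0|\ge dN_0/(4\log n)$.
Let $t_0$ be the largest element of its lower half plus $\frac13$.
Every column incident to $E_0$ has the property in (d), and every row incident to $E_0$ has $s(R)>t_0$.

We define $E_0\supset E_1\supset\cdots\supset E_L$.
Call $cR\in E_{i-1}$ \emph{usable} if there are at least $b$ moves $cRc'$ with $c'R\in E_{i-1}$.
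A row has at most $4b$ edges in $E_{i-1}$ that are not usable.
Indeed, the moves among their columns form a graph of average degree at most $2b-2$, which has no independent set of size three by Lemma \ref{lem:moves}(i), so Tur\'an's theorem applies.
To get $E_i$, take the usable edges and discard the $2b$ lowest of them at each column, or all of them if there are fewer.
In this way we lose at most $4bN_0$ edges in each round, so $|E_L|\ge bN_0$.
Let $R_0$ be a row with at least $b$ edges in $E_L$, and start the walk at the column of a uniformly random one of these edges.

Suppose that the walk is at $c$, where it arrived along $cR\in E_i$; at the start, $R=R_0$ and $i=L$.
Choose $cR'$ uniformly from the $b$ lowest usable edges of $E_{i-1}$ at $c$.
Then choose uniformly from $b$ fixed moves $cR'c'$ with $c'R'\in E_{i-1}$, and go to $c'$.
At least $b\ge K$ rows of the column $c$ come between $R'$ and $R$.
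So $R$ is in a later block than $R'$, and the span of $cR'$ lies below $s(R)$.
This gives (c), and the other properties are immediate.
\end{proof}

\begin{claim}\label{claim:two}
With probability at least $1-K^{-1/3}$, two independent copies of the walk end at columns whose bodies are disjoint at time $t_0$.
\end{claim}

\begin{proof}
We exclude three events.
The first is that the walks start at the same column, which has probability at most $1/b$.

The second is that the span of a move of one walk intersects the span of a move of the other.
Then the upper end of one of these spans lies in the other span.
A given time lies in the span of at most $K$ edges at a column, because edges from different blocks have disjoint spans.
By (b) and independence, this event has probability at most $2L^2K/b$.

The third is that a move $cRc'$ of one walk is unsafe for $x$, where $x$ is the column reached by the other walk after all its moves whose spans lie entirely above the span of $cR$.
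Condition on the whole other walk, and on this walk until it reaches $c$.
Then $x$ depends only on the block of $R$.
As $c$ has at most $K$ blocks, Lemma \ref{lem:moves}(iii) shows that at most $K^3\log K$ moves from $c$ cause this event, and each is chosen with probability at most $b^{-2}$.
So the third event has probability at most $2LK^3\log K/b^2$.

Since $b\ge K^{7/4}$, the three probabilities sum to at most $K^{-1/3}$.
If none of the events occurs, then the $2L$ spans are disjoint, and we can perform the moves of both walks in decreasing order of their spans.
By Lemma \ref{lem:moves}(ii), the two starting columns are apart at time $s(R_0)$.
Every move is safe for the current position of the other walk.
By induction, after a move through $R$ the two current columns have disjoint bodies at time $s(R)$, so they are apart at the upper end of the next span.
After the last move, $s(R)>t_0$ finishes the proof.
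\end{proof}

\begin{claim}\label{claim:spread}
There is a set $A$ of at least $N/(16M)$ columns, each of which is the last column of the walk with probability at least $1/(4N)$.
\end{claim}

\begin{proof}
Let $X_0,\ldots,X_{2L}$ be the vertices of the walk.
For $i=1,\ldots,2L$ in turn, let $U_i$ be the set of vertices $v$ for which the probability that the walk has not been stopped earlier and $X_i=v$ exceeds $2^{-i}$, and stop the walk if $X_i\in U_i$.
Let $\nu_i(v)$ be the probability that $X_i=v$ and the walk is not stopped at step $i$ or earlier.
Then $|U_i|\le2^i$ and $\nu_i(v)\le2^{-i}$; the latter also holds for $i=0$.

Let $g(v)$ be the number of neighbors of $v$ in $U_{i+1}$, and let $W$ be a set of $2^i$ vertices of $H'$ with the largest values of $g$.
By (b) and by \eqref{eq:sparse} applied to $W\cup U_{i+1}$, the probability of stopping at step $i+1$ is at most
\[
\frac1b\sum_v\nu_i(v)g(v)\le\frac{2^{-i}}b\sum_{v\in W}g(v)\le\frac{6d}{b}\Big(\frac{3\cdot2^i}{N}\Big)^{\varepsilon}\le\frac{6d}{b}\Big(\frac3M\Big)^{\varepsilon}=O(\log^{-3}n).
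\]
So $\nu_{2L}$ has total mass at least $1/2$.
Let $A$ be the set of columns where $\nu_{2L}\ge1/(4N)$.
It carries mass at least $1/4$, and $\nu_{2L}\le4^{-L}<4M/N$ everywhere, so $|A|\ge N/(16M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Consider the string graph on $A$ in which two columns are adjacent if their bodies at time $t_0$ intersect.
By Claims \ref{claim:two} and \ref{claim:spread}, it has at most $16K^{-1/3}N^2$ edges.
Put
\[
r=33M\,(66Md/b)^{1/\varepsilon},
\]
and note that $M$ and $r$ are bounded by fixed powers of $\log n$.
Apply Theorem \ref{thm:sep} to every component with more than $N/r$ vertices, and repeat this until no such component is left.
There are $O(\log r)$ rounds, and each involves at most $r$ components.
By the Cauchy--Schwarz inequality, the total number of removed vertices is
\[
O\big(\sqrt{rK^{-1/3}N^2}\,\log n\log r\big),
\]
which is less than $N/(32M)$.
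Thus the remaining components $A_1,A_2,\ldots$ have at most $N/r$ columns each, and at least $N/(32M)$ columns together.

Let $B_i$ be the set of rows joined to $A_i$ by an edge of $H'$ that is low at time $t_0$.
Two columns joined to the same row by such edges both contain its center in their bodies.
Hence the sets $B_i$ are disjoint, and some $i$ satisfies $|B_i|\le32M|A_i|$.
By Lemma \ref{lem:walk}(d), the set $A_i\cup B_i$ spans at least $b|A_i|$ edges.
On the other hand, by \eqref{eq:sparse} it spans at most
\[
d\cdot33M|A_i|\cdot(33M/r)^{\varepsilon}=b|A_i|/2
\]
edges, a contradiction.
\end{proof}

Our results decide for which $k$ the function $f_k(n)$ is near-linear, but they do not determine its order of magnitude.
For $k=3$, the exponent remains between $4/3$ and $3/2$.
Any drawing of a point-line incidence graph is limited to $O(n^{4/3})$ edges by \cite{SzT}, so a better lower bound would need other graphs.
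For $k=4$ and $k=5$, we do not know whether the factor $n^{o(1)}$ can be replaced by a power of $\log n$, as it can for simple drawings.

\end{document}
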